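\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
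\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stability and Tannaka duality in polynomial time]
{Stability of sheaves and Tannaka duality in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $N$ we give a deterministic polynomial time algorithm which computes the Harder--Narasimhan filtration of a pure sheaf on $\PP^N$ and decides whether the sheaf is stable. It treats slope and Gieseker stability, over $\QQ$ and over finite fields. If $N$ is part of the input, we show that slope semistability and slope stability of kernel bundles are both polynomial time equivalent to symbolic determinant identity testing. In particular they are decidable in randomized polynomial time. The Tannaka dual group of a polystable kernel bundle of degree $0$ can be computed within the same bounds. We also prove Kasprowitz's conjecture that this group is $\mathbf{SL}_N$ for stable kernel bundles of rank $N$.
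\end{abstract}

\maketitle

Mathematical Subject Classification (2020): primary: 14J60, 14Q20; secondary: 13P10, 68W30

Keywords: stable sheaf, kernel bundle, Harder--Narasimhan filtration, Edmonds' problem, Tannaka duality

\section{Introduction}

Stability of a sheaf is a condition on all of its subsheaves, and it is not apparent how to test it from a matrix which defines the sheaf. In this paper we determine the complexity of this test. The basic examples are the \emph{kernel sheaves} on $\PP^N$, which are given by exact sequences
\begin{equation}\label{kernel}
0\lto \cE\lto \bigoplus_{i=1}^n\cO_{\PP^N}(a_i)\stackrel{\varphi}{\lto}\bigoplus_{j=1}^m\cO_{\PP^N}(b_j).
\end{equation}
If $\varphi$ is surjective, $\cE$ is a \emph{kernel bundle}. Our starting point is the following result.

\begin{theorem}[Kaid--Kasprowitz]\label{KK}
There is an algorithm which decides, in any characteristic, whether a kernel bundle on $\PP^N$ is slope semistable.
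\end{theorem}

\begin{proof}
See \cite[Proposition 4.1 and Algorithm 4.6]{KK}.
\end{proof}

This algorithm looks for sections of the exterior powers $\bigwedge^q\cE$. It needs matrices with $\binom nq$ columns, so it takes exponential time already on $\PP^2$. Moreover, it yields only a sufficient condition for stability. H.~Brenner and J.~Steinbuch \cite{BS} later gave a semistability algorithm on smooth curves in characteristic $0$. It uses high symmetric powers and is exponential in the rank as well. Polynomial time algorithms are known for quiver representations \cite{Hu,Ch,IOS}, but we know of none for sheaves.

In statements about algorithms, the ground field $K$ is $\QQ$ or a fixed finite field, time means bit operations, and twists are written in unary. Stability always refers to the algebraic closure $\overline K$. Our first theorem covers kernel sheaves, and also torsion-free sheaves on arbitrary, possibly singular, subvarieties of $\PP^N$.

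\begin{theorem}\label{fixed}
Fix $N$. There is a deterministic polynomial time algorithm which, given a presentation matrix of a coherent sheaf $\cE$ of positive dimension on $\PP^N$, decides whether $\cE$ is pure, and if so
\begin{enumerate}
\item computes the Harder--Narasimhan filtrations of $\cE$ for slope stability and for Gieseker stability,
\item decides whether $\cE$ is slope stable and whether it is Gieseker stable.
\end{enumerate}
\end{theorem}

The exponent in the running time depends on $N$. Whether this dependence can be removed for kernel bundles turns out to be exactly a classical question. \emph{Edmonds' problem} asks whether a given square matrix of linear forms over $K$ has nonzero determinant. Evaluation at a random point solves it in randomized polynomial time. A deterministic polynomial time solution over $\QQ$ would imply circuit lower bounds \cite{KI}.

\begin{theorem}\label{variable}
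Let $N$ be part of the input, and let the entries of $\varphi$ be given as lists of their nonzero terms.
\begin{enumerate}
\item With an oracle for Edmonds' problem, one can decide in deterministic polynomial time whether a kernel sheaf is slope semistable and whether it is slope stable. One can also compute the ranks and degrees of the members of its slope Harder--Narasimhan filtration, and their fibers at a point where all of them are subbundles. Hence all this can be done in randomized polynomial time without an oracle.
\item Conversely, Edmonds' problem reduces in deterministic polynomial time to slope semistability of kernel bundles, and also to their slope stability.
\end{enumerate}
\end{theorem}

The main application of Theorem \ref{KK} in \cite{KK} is the computation of Tannaka dual groups from sections of tensor powers, which is carried out there up to rank $6$. We obtain the group from a single Harder--Narasimhan filtration.

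\begin{theorem}\label{tannaka}
Let $\cE$ be a polystable kernel bundle of degree $0$ on $\PP^N_\QQ$. One can compute a rational point $x$ and the Lie algebra of the (connected) Tannaka dual group $G_\cE\subset\mathbf{GL}(\cE_x)$ in deterministic polynomial time if $N$ is fixed, and in randomized polynomial time if $N$ is part of the input.
\end{theorem}

The polynomials bounding our running times have large degree, and the algorithms have not been implemented. We now describe the sections. \medskip

Section \ref{background} recalls regularity bounds and the algorithm of G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam for shrunk subspaces. \medskip

In Section \ref{secfixed} we prove Theorem \ref{fixed}. We use the Kronecker modules which L.~\'Alvarez-C\'onsul and A.~King \cite{AK} attach to a sheaf, and show that modules of polynomial size suffice. For slope stability we add a restriction lemma modelled on the theorems of A.~Langer \cite{La} and M.~Pavel \cite{Pa}. \medskip

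Complete intersection curves have degree exponential in $N$, so Theorem \ref{variable} requires a different method. In Section \ref{secelliptic} we pull back to elliptic curves whose degree is polynomial and independent of $N$. The argument is of Grauert--M\"ulich type; compare \cite{Fl,PRT} for characteristic $0$. Our stability criterion adapts the holonomy argument of V.~Balaji and J.~Koll\'ar \cite{BK}. Section \ref{secvariable} contains the proof of Theorem \ref{variable}. \medskip

In the final section we prove Theorem \ref{tannaka}. We also settle the conjecture, made in \cite{Ka} and repeated in \cite[Section 5]{KK}, that $G_\cE=\mathbf{SL}_N$ for stable kernel bundles of rank $N$ and degree $0$ on $\PP^N$.

\section{Theoretical background -- regularity and shrunk subspaces}\label{background}

We use the terminology of \cite{HL}. A pure sheaf $\cE$ of dimension $d$ has a Hilbert polynomial $P_\cE(t)=\sum_i\alpha_it^i/i!$, a multiplicity $\alpha_d$ and a slope $\alpha_{d-1}/\alpha_d$. A subsheaf $\cF$ is \emph{saturated} if $\cE/\cF$ is zero or pure of dimension $d$. Slope and Gieseker (semi)stability compare the slope, respectively the polynomial $P/\alpha_d$, of $\cE$ with that of its proper nonzero saturated subsheaves. On a normal variety this slope is an increasing affine function of $\mu=\deg/\rk$, so we recover the usual notions. We abbreviate Harder--Narasimhan to HN. The slope HN filtration arises from the Gieseker HN filtration by merging factors of equal slope.

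If $K$ is finite, we replace it when necessary by an extension with polynomially many elements, found by exhaustive search.

Let $R=K[X_0,\dots,X_N]$. A graded $R$-module has \emph{size} at most $S$ if it has a presentation with at most $S$ generators in which all generators and relations have degrees in $[-S,S]$. In this section and the next, $N$ is fixed, and a number is \emph{small} if its absolute value is bounded by a polynomial in $S$ that depends only on $N$.

\begin{lemma}\label{small}
Over any field, a module $M$ of size at most $S$ has small regularity, and its Hilbert polynomial has small coefficients. The following modules have small size: kernels, images and cokernels of maps between such modules, the modules $\Ext^q_R(M,R)$, and $M$ viewed over a subring generated by linear forms over which it is finite. Over $K$, kernels, the modules $\Ext^q_R(M,R)$ and Hilbert polynomials can be computed in polynomial time.
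\end{lemma}

\begin{proof}
The bound for the regularity is due to Chardin, Fall and Nagel \cite[Section 3]{CFN}. It applies directly to cokernels, and then to images and kernels by the behaviour of regularity in short exact sequences. Regularity does not change on passing to a subring as in the statement. It bounds the degrees of generators and relations, and the graded pieces in small degrees have small dimension. This gives the bounds on sizes, also for the syzygy modules of $M$ and hence for $\Ext^q_R(M,R)$. The Hilbert polynomial is obtained by interpolation beyond the regularity. Each computation consists of a bounded number of rounds of linear algebra in small degrees.
\end{proof}

For a linear space $\cB$ of linear maps and a subspace $U$ of their source, let $\cB U$ be the sum of the images of $U$.

\begin{theorem}[Ivanyos--Qiao--Subrahmanyam]\label{IQS}
Let $\cB$ be a space of $q\times q$ matrices over $K$, where $|K|$ exceeds a certain polynomial in $q$. In deterministic polynomial time one can find a subspace $U\subset K^q$ which maximizes $\dim U-\dim\cB U$. If the maximum is $0$, one can also find an invertible matrix in $\cB\otimes \End(K^j)$ for some $j\le q+1$.
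\end{theorem}

\begin{proof}
See \cite[Theorem 1.5]{IQS}.
\end{proof}

The first assertion extends to rectangular matrices by padding with zeros. For positive integers $a,b$ put $\cB_{a,b}=\cB\otimes\Hom(K^a,K^b)$. Let $U'$ be a subspace of the source of $\cB_{a,b}$, and let $U$ be the smallest subspace with $U'\subset U\otimes K^a$. Then
\begin{equation}\label{blowup}
\cB_{a,b}U'=(\cB U)\otimes K^b .
\end{equation}
So we can also maximize $a\dim U-b\dim\cB U$, in time polynomial in $a$, $b$ and the size of $\cB$.

\section{The stability algorithm in fixed dimension}\label{secfixed}

Let $\cE$ be the sheaf associated to a module $M$ of size at most $S$, and let $d\geq1$ be its dimension. By \cite[Proposition 1.1.10]{HL}, $\cE$ is pure if and only if
\begin{equation}\label{pure}
\operatorname{codim}\Supp \mathcal{E}xt^q(\cE,\cO_{\PP^N})\ge q+1\quad\text{for all }q>N-d.
\end{equation}
This can be tested by Lemma \ref{small}. From now on $\cE$ is pure of multiplicity $\rho$. Subsheaves and subspaces are taken over $\overline K$.

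In the proofs we use a finite linear projection $\pi=(Y_0:\dots:Y_d)\colon\Supp\cE\to\PP^d$. The functor $\pi_*$ preserves the cohomology of all twists and takes saturated subsheaves to saturated subsheaves. The sheaf $\pi_*\cE$ is torsion-free of rank $\rho$. Choosing $\rho$ independent generators of the dual of $M$ over $\overline K[Y_0,\dots,Y_d]$, we get an embedding $\pi_*\cE\subset\cO(a)^\rho$ with $a$ small.

Let $\cE_i$ be the members of the Gieseker HN filtration and $\rho_i$ their multiplicities. For $0\le s\le\rho$ define polynomials $\Pi_s$ by linear interpolation between the $\Pi_{\rho_i}=P_{\cE_i}$. A subsheaf $\cF$ of multiplicity $s$ satisfies $P_\cF\le\Pi_s$ in the lexicographic order, and for $s=\rho_i$ equality forces $\cF=\cE_i$.

\begin{lemma}\label{sections}
The following holds for all $t$ beyond a small bound.
\begin{enumerate}
\item The function $s\mapsto\Pi_s(t)$ is strictly increasing and concave, and its vertices are exactly at the $\rho_i$.
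\item A saturated subsheaf $\cF$ of multiplicity $s$ has $h^0(\cF(t))\le\Pi_s(t)$. Equality holds if and only if $P_\cF=\Pi_s$, and then $\cF$ is $t$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
After a twist we have $\pi_*\cE\subset\cO^\rho$. Let $-c$ be its degree, which is small.

Suppose first that $\deg\pi_*\cF\ge-c$. Then the Pl\"ucker coordinates of the saturation of $\pi_*\cF$ in $\cO^\rho$ are forms of some degree $c'\le c$. By Cramer's rule they are the coefficients of $\rho-s$ linear equations for its generic fiber. Thus $\pi_*\cF$ is the kernel of a map $\pi_*\cE\to\cO(c')^{\rho-s}$. By Lemma \ref{small}, the regularity of $\cF$ and the coefficients of $P_\cF$ are small. This applies to the $\cE_i$, because $\deg\pi_*\cE_i\ge-c\rho_i/\rho$.

Suppose next that $\deg\pi_*\cF<-c$. The splitting type $(c_1,\dots,c_s)$ of $\pi_*\cF$ on a general line consists of integers $\le0$. Choose integers $c_j\le c_j'\le0$ with sum $-c-1$. For a torsion-free sheaf $\cG$ and a general hyperplane $Z$ we have $h^0(\cG(t))\le\sum_{l\le t}h^0(\cG|_Z(l))$. Induction on $d$ therefore gives
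\[
h^0(\cF(t))\le\sum_j\binom{t+c_j'+d}{d}\qquad(t>c).
\]
The right side is the Hilbert polynomial of a sheaf of rank $s$ and degree $-c-1$. Like $P_\cF$, it is strictly smaller than $\Pi_s$.

Both assertions have now become comparisons of polynomials with small coefficients and small denominators. Beyond a small bound, the values of such polynomials are ordered as they are at infinity.
\end{proof}

Fix such a small $t$, larger than the regularity of $M$. Put $V=M_t=H^0(\cE(t))$ and $v=\dim V$. For a subspace $U\subset V$ let $\cF_U\subset\cE$ be the saturation of the subsheaf generated by $U$, and let $s(U)$ be its multiplicity.

\begin{lemma}\label{approx}
Let $\varepsilon=1/(5\rho^2(v+1))$ and $\beta=\binom{k+d}{d}$. For all $k$ beyond a small bound and all $U\subset V$ we have
$|\beta^{-1}\dim(R_kU)-s(U)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $s=s(U)$. After dehomogenizing by $Y_0$, the spaces $R_jU$ span an increasing sequence of subspaces of the generic fiber of $\pi_*\cE$. The sequence is stationary as soon as two consecutive terms agree. So $R_\rho U$ contains $s$ elements which are independent over $\overline K[Y_0,\dots,Y_d]$. On the other hand, $\pi_*\cF_U$ embeds into $\cO(a)^s$. Hence
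\[
s\binom{k-\rho+d}{d}\le\dim(R_kU)\le s\binom{k+t+a+d}{d},
\]
and the claim follows.
\end{proof}

Fix such a small $k$. Put $w=\dim M_{t+k}$, and let $\cB\subset\Hom(V,M_{t+k})$ be the space of multiplications by elements of $R_k$.

\begin{algorithm}[Gieseker stability of pure sheaves]\label{alg1}
\mbox{}

\noindent\underline{Input:} A presentation of a pure sheaf $\cE$.

\noindent\underline{Output:} Its Gieseker HN filtration, and the decision whether $\cE$ is Gieseker stable.
\begin{enumerate}
\item List the fractions in $[0,v+1]$ with denominator at most $\rho$.
\item For each midpoint $\lambda$ of two consecutive fractions, compute a subspace $U_\lambda\subset V$ which maximizes $\dim U-\lambda\beta^{-1}\dim\cB U$. Return the subsheaves generated by the $U_\lambda$.
\item If some $U_\lambda$ differs from $0$ and $V$, report that $\cE$ is not semistable and stop.
\item Find an invertible element $A$ of some $\cB_{jw,jv}$. Report that $\cE$ is stable if and only if $A^{-1}\cB_{jw,jv}$ generates the full matrix algebra.
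\end{enumerate}
\end{algorithm}

\begin{proposition}\label{correct}
Algorithm \ref{alg1} is correct and runs in polynomial time.
\end{proposition}

\begin{proof}
The slopes of $s\mapsto\Pi_s(t)$ occur in the list, so each $\lambda$ has distance at least $1/(2\rho^2)$ from all of them. By Lemma \ref{sections}, the function $\dim U-\lambda s(U)$ has a unique maximizer, of the form $H^0(\cE_i(t))$, and all its other values are smaller by at least $1/(2\rho^2)$. Every $i$ occurs for some $\lambda$. Since $2\lambda\varepsilon<1/(2\rho^2)$, Lemma \ref{approx} shows that the function in step (2) has the same unique maximizer. This subspace is defined over $K$ and generates $\cE_i(t)$. So steps (2) and (3) are correct.

Now let $\cE$ be semistable. We claim that
\begin{equation}\label{king}
v\dim\cB U\ge w\dim U,
\end{equation}
with equality exactly for the spaces $U=H^0(\cF(t))$ where $\cF$ is saturated and $P_\cF$ is proportional to $P_\cE$. Such an $\cF$ is $t$-regular, so $\cB U=H^0(\cF(t+k))$ and equality holds. For any other $U$, Lemma \ref{sections} gives $\dim U\le(sv-1)/\rho$ with $s=s(U)$. Then
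\[
\frac{\dim\cB U}{w}\ge\frac{s-\varepsilon}{\rho+\varepsilon}\ge\frac{s-2\varepsilon}{\rho}>\frac{s-1/v}{\rho}\ge\frac{\dim U}{v},
\]
which proves the claim.

By \eqref{blowup}, \eqref{king} and Theorem \ref{IQS} we can find $A$. A subspace $U'$ is invariant under $A^{-1}\cB_{jw,jv}$ if and only if $\dim\cB_{jw,jv}U'=\dim U'$. By \eqref{blowup} this means that $U'=U\otimes \overline K^{jw}$ with equality in \eqref{king}. Burnside's theorem now shows that step (4) is correct.

A basis of the algebra generated by given matrices is found by extending linearly independent words one letter at a time. The time bound thus follows from Lemma \ref{small} and Theorem \ref{IQS}.
\end{proof}

It remains to decide slope stability for $d\ge2$. The proof of the next lemma follows Bogomolov's argument in the form used in \cite{La,Pa}.

\begin{lemma}\label{restrict}
Let $d\ge2$. Let the integer $k$ and the cardinality of a set $\Sigma\subset K$ exceed suitable small bounds, chosen in this order. Then $\cE$ is slope stable if and only if there are linear forms $Y_0,Y_1,Y_2$ with coefficients in $\Sigma$ such that the restriction of $\cE$ to $D=V(Y_0^{k-1}Y_2-Y_1^k)$ is pure of dimension $d-1$ and slope stable.
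\end{lemma}

\begin{proof}
If $\cE|_D$ has dimension $d-1$, the equation of $D$ is a nonzerodivisor on $\cE$ and on its pure $d$-dimensional quotients. Their restrictions have Hilbert polynomials $P(t)-P(t-k)$. So a quotient which violates the stability of $\cE$ restricts to one which violates the stability of $\cE|_D$.

Conversely, let $\cE$ be stable. By \eqref{pure} and the Auslander--Buchsbaum formula, a point of dimension $<d-1$ at which $\cE$ has depth $1$ is the generic point of a component of codimension $q+1$ of some $\Supp\mathcal{E}xt^q(\cE,\cO)$ with $q>N-d$. By Lemma \ref{small} the number of such points is small. We require that $D$ contains none of them and that $(Y_0:\dots:Y_d)$ is a finite projection $\pi$. Both conditions hold outside the zero set of a nonzero polynomial of small degree in the coefficients of the $Y_i$; for the second use the Chow form. So we can satisfy them over $\Sigma$, and then $\cE|_D$ is pure of dimension $d-1$.

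We write $\ch_i(\cG)$ for the coefficients of the Chern character of $\pi_*\cG$, formally twisted by the rational multiple of the hyperplane class for which $\ch_1(\cE)=0$. Slopes of $d$-dimensional sheaves are measured by $\ch_1/\ch_0$.

Let $\cG$ be a slope semistable $d$-dimensional subquotient of $\cE$, of multiplicity $\rho'$ and slope $\mu'$. Consecutive HN slopes of $\pi_*\cG$ differ by at most $1$. Indeed, a step with a larger gap would be preserved by the maps $X_i\colon\pi_*\cG\to\pi_*\cG(1)$, and would therefore destabilize $\cG$. Semistable sheaves on $\PP^d$ satisfy Bogomolov's inequality $\ch_2\le\ch_1^2/(2\ch_0)$ in every characteristic, by \cite[Theorem 2.1]{MR} and \cite[Theorem 3.2]{La}. Summing over the HN factors of $\pi_*\cG$ gives
\begin{equation}\label{bog}
2\ch_2(\cG)\le\rho'(\mu'^2+\rho^2).
\end{equation}

Suppose that a pure quotient $\cQ$ violates the stability of $\cE|_D$. The equation of $D$ defines an integral hypersurface in $\PP^d$, so $\ch_1(\cQ)=sk$ with an integer $0<s<\rho$. The condition on the slope of $\cQ$ reads $\ch_2(\cQ)\le-sk^2/2$. Thus $\cE'=\ker(\cE\to\cQ)$ has $\ch_1(\cE')=-sk$ and $2\ch_2(\cE')\ge2\ch_2(\cE)+sk^2$.

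Let the slope HN factors of $\cE'$ have multiplicities $\rho_i'$ and slopes $-\nu_i$. Since $\cE(-k)\subset\cE'\subset\cE$ and $\cE$ is stable, we have $\rho^{-2}\le\nu_i\le k$. Also $\sum\rho_i'\nu_i=sk$, so $k-\nu_1\ge k/\rho$. Applying \eqref{bog} to these factors we obtain
\[
\frac{k}{\rho^3}\le\sum_i\rho_i'\nu_i(k-\nu_i)\le\rho^3-2\ch_2(\cE).
\]
The right side is small and depends only on $P_\cE$. This is a contradiction for $k$ beyond a small bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Proposition \ref{correct} gives everything except slope stability. For $d=1$ slope stability and Gieseker stability coincide. For $d\ge2$, Lemma \ref{restrict} reduces the question to polynomially many sheaves of small size and dimension $d-1$. The depth of this recursion is less than $N$.
\end{proof}

\section{Kernel sheaves restricted to elliptic curves}\label{secelliptic}

In the rest of the paper stability means slope stability. In this section $K$ is any algebraically closed field. Let $\cE$ be a kernel sheaf \eqref{kernel} of rank $r\ge1$, with $n\ge2$. After a twist, all $a_i$ and $b_j$ lie in an interval $[-\delta,0]$ with $\delta\ge1$. Subsheaves of the source and of the target of $\varphi$ then have degree $\le0$. Hence $\deg\cE$ and all HN slopes of $\cE$ lie in $[-n\delta,0]$. We fix an integer
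\[
e\ge2n^6\delta^2 .
\]

Let $C$ be an elliptic curve with origin $o$ and Weierstrass coordinates $\xi,\eta$. In positive characteristic we take $C$ ordinary. Put $L=\cO_C(eo)$ and $H=H^0(C,L)^{N+1}$. For $f\in H$ let
\[
\cE_f=\ker\Bigl(\varphi(f)\colon\bigoplus_iL^{a_i}\lto\bigoplus_jL^{b_j}\Bigr).
\]
We regard sections as vectors of rational functions, and evaluate them at $o$ by means of a fixed local parameter. A general $f$ defines a morphism $C\to\PP^N$ whose graph avoids any given subset of codimension $2$ in $C\times\PP^N$. In particular $\cE_f=f^*\cE$ for general $f$.

We use the following facts about bundles on $C$ \cite{At1}. If all HN slopes are positive, then $h^0=\deg$. If they exceed $1$, the bundle is globally generated. Stable bundles of degree $0$ have rank $1$.

\begin{proposition}\label{elliptic}
For general $f\in H$, the HN filtration of $\cE_f$ is the pull-back of the HN filtration of $\cE$.
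\end{proposition}

\begin{proof}
Over a dense open set $H^\circ\subset H$ the HN filtrations of the bundles $\cE_f=f^*\cE$ form a family \cite[Theorem 2.3.2]{HL}. Let $\cF_f$ be a proper nonzero member, of rank $s$. It suffices to find a subsheaf of $\cE$ of rank $s$ and degree at least $\deg(\cF_f)/e$. For then the HN polygon of $\cE_f$ equals the polygon of the pulled back filtration, and the two filtrations agree. Put $\mu_+=\mu_{\min}(\cF_f)$ and $\mu_-=\mu_{\max}(\cE_f/\cF_f)$. Both lie in $[-en\delta,0]$.

\emph{Step 1. We have $\mu_+-\mu_-\ge4e/n^2$.} The determinant of a member of the filtration defines a morphism $H^\circ\to\operatorname{Pic}C$, which is constant because $H^\circ$ is rational. Let $\tau\in C$ be a point of order $e$. Translation by $\tau$ preserves the class of $L$ and hence acts on $H$. Consequently it preserves the class of the determinant, whose degree is therefore divisible by $e$. Two adjacent HN factors, of ranks $r_1$ and $r_2$, thus have slopes differing by at least $e/(r_1r_2)\ge4e/n^2$.

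\emph{Step 2. Many sections extend along a pencil with low degree.} Put $c=\lfloor e/n^2\rfloor-1$ and $\ell=\lceil c+2-\mu_+\rceil$. Step 1 and the choice of $e$ give
\begin{equation}\label{numbers}
\mu_++\ell\ge c+2,\qquad \mu_-+\ell+3c<0,\qquad c(c+1)>\tfrac12(e/n^2)^2\ge en^2\delta^2 .
\end{equation}
In particular $0<\ell<en\delta$, and $H^0(\cE_f(\ell o))=H^0(\cF_f(\ell o))$ has the same dimension for all $f\in H^\circ$.

Let $f\in H^\circ$ and $h\in H^0(\cO_C((e-3)o))^{N+1}$. The matrix $\varphi(f+uh)$ defines a map of bundles
\[
\bigoplus_iH^0(L^{a_i}(\ell o))\otimes\cO_{\PP^1}(a_i)\lto\bigoplus_jH^0(L^{b_j}(\ell o))\otimes\cO_{\PP^1}(b_j)
\]
on the projective line with coordinate $u$. Its kernel is a subbundle $\bigoplus_l\cO(-c_l)$ with all $c_l\ge0$, and the fiber of the kernel at $u=0$ is $H^0(\cF_f(\ell o))$. The source has degree $\ge-n\ell\delta$ and the image has degree $\le0$. So $\sum c_l\le en^2\delta^2$, and by \eqref{numbers} fewer than $c$ of the $c_l$ exceed $c$. The other summands give a subspace $V_0\subset H^0(\cF_f(\ell o))$ of codimension $<c$ with the following property. Each $v_0\in V_0$ is the constant term of a solution
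\begin{equation}\label{pencil}
v(u)=\sum_{j=0}^cu^jv_j,\qquad v_j\in\bigoplus_iH^0(L^{a_i}(\ell o)),\qquad\varphi(f+uh)v(u)=0 .
\end{equation}

The space $V_0$ generates $\cF_f(\ell o)$ generically. Otherwise it would be killed by a map onto a line bundle. Since $\cF_f((\ell-c)o)$ is globally generated, it has a section $\sigma$ which is not killed by this map. Then $\sigma\cdot H^0(\cO_C(co))$ has dimension $c$ and meets $V_0$ trivially, which is impossible.

\emph{Step 3. The fiber $\cF_f(t)\subset K^n$ depends only on $t$ and $f(t)$.} Let $t\ne o$, and let $\psi$ be $\xi-\xi(t)$ or $\eta-\eta(t)$. Then $f'=f+\psi h$ lies in $H$; suppose that it lies in $H^\circ$. Substitute the function $\psi$ for $u$ in \eqref{pencil}. The result is a section of $\cE_{f'}((\ell+3c)o)$ with value $v_0(t)$ at $t$. By \eqref{numbers} it is a section of $\cF_{f'}((\ell+3c)o)$. So $\cF_f(t)=\cF_{f'}(t)$ whenever $V_0$ generates at $t$. By Step 2 such triples $(f,h,t)$ are dense, so the equality holds whenever $f,f'\in H^\circ$.

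Products of the two functions $\psi$ with elements of $H^0(\cO_C((e-3)o))$ attain all pole orders $2,\dots,e$. Hence the vectors $\psi h$ span $\{g\in H:g(t)=0\}$. After a change of coordinates, the map $(t,f)\mapsto(t,f(t))$ is the projection from a product with a vector space. We conclude that $\cF_f(t)=\Phi(t,f(t))$ for a rational map $\Phi$ from $C\times K^{N+1}$ to the Grassmannian.

\emph{Step 4. Conclusion.} Scalar multiples of $f$ define the same morphism. So $\Phi$ defines a saturated subsheaf $\cG$ of the pull-back of $\cE$ to $C\times\PP^N$. Write $\det\cG=M\boxtimes\cO(k)$. On a general fiber $C\times\{y\}$ the sheaf $\cG$ is contained in a trivial bundle, so $\deg M\le0$. Restriction to the graph of a general $f$ gives $\deg\cF_f=\deg M+ek\le ek$. Restriction to a general $\{t\}\times\PP^N$ gives a subsheaf of $\cE$ of rank $s$ and degree $k$, as required.
\end{proof}

For a saturated subsheaf $\cF\subset\cE$ of rank $s$, let $p_\cF$ be the vector of coprime forms which describes the map $\cO(\deg\cF)\to\bigwedge^s\bigoplus\cO(a_i)$. At a point $x$ with $p_\cF(x)\ne0$, the sheaf $\cF$ is a subbundle of $\bigoplus\cO(a_i)$, and $p_\cF(x)$ is the Pl\"ucker vector of its fiber $\cF_x\subset K^n$.

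\begin{lemma}\label{plucker}
Let $f\in H$, and let $B$ be a line bundle on $C$ with $h^0(\cE_f\otimes B)\le e\deg\cF+s\deg B$. Then $p_\cF(f(t))\ne0$ for all $t\in C$.
\end{lemma}

\begin{proof}
Suppose that $p_\cF(f(t))=0$, and let $f'$ be general with $f'(t)=f(t)$. Then $p_\cF(f')$ is a nonzero section with a zero. It defines a subbundle of $\cE_{f'}$ of rank $s$ and degree $>e\deg\cF$. By Riemann--Roch, $h^0(\cE_{f'}\otimes B)>h^0(\cE_f\otimes B)$. This contradicts semicontinuity, since these numbers are the dimensions of the kernels of a matrix depending polynomially on the point of $H$.
\end{proof}

We turn to stability. Let $\cE$ be semistable of slope $\mu$, and assume that $r$ divides $e$. Suppose that we are given $f_0\in H$ and pairwise non-isomorphic line bundles $B_1,\dots,B_r$ of degree $-e\mu$ such that
\begin{equation}\label{base}
x:=f_0(o)\ne0,\qquad\rk\varphi(x)=n-r,\qquad H^0(\cE_{f_0}\otimes B_j)=0\ \text{ for all }j.
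\end{equation}
Call a saturated subsheaf $\cF\subset\cE$ \emph{tight} if $\deg\cF=\mu\rk\cF$. Let $H_x=\{f\in H:f(o)\in Kx\}$.

A general $f\in H_x$ is a morphism with $H^0(\cE_f\otimes B_j)=0$. By Lemma \ref{plucker}, every tight $\cF$ is a subbundle along $f(C)$, and in particular at $x$. This includes $\cF=\cE$, so $\cE_f=f^*\cE$. The bundle $f^*\cF\otimes B_j$ has degree $0$ and no sections. So it is semistable and has no cohomology, and evaluation at $o$ is an isomorphism
\begin{equation}\label{residue}
H^0(f^*\cF\otimes B_j(o))\stackrel{\sim}{\lto}\cF_x .
\end{equation}
For $\cF=\cE$, compose its inverse with evaluation at $t$. This gives a map
\[
T_j(f,t)\colon\cE_x\lto\cE_{f(t)},
\]
the classical Szeg\H o kernel. It is bijective for general $t$, because then $\cE_f\otimes B_j(o-t)$ has no sections. So we have rational maps
\[
\Gamma_j\colon H_x\times H_x\times C\dashrightarrow\End(\cE_x),\qquad
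\Gamma_j(f,g,t)=T_j(f+g-g(t),t)^{-1}\,T_1(f,t).
\]

\begin{proposition}\label{loops}
The map $\cF\mapsto\cF_x$ is a bijection between the tight subsheaves of $\cE$ and the subspaces of $\cE_x$ which are invariant under all values of $\Gamma_1,\dots,\Gamma_r$. In particular, $\cE$ is stable if and only if these values generate the algebra $\End(\cE_x)$.
\end{proposition}

\begin{proof}
For tight $\cF$, \eqref{residue} gives $T_j(f,t)\cF_x=\cF_{f(t)}$. So $\cF_x$ is invariant and determines $\cF$.

Conversely, let $W$ be an invariant subspace of dimension $s$, where $0<s<r$. Then $T_1(f,t)W=T_j(f',t)W$ for general $f,f',t$ with $f(t)=f'(t)$. Hence $T_j(f,t)W=\Phi(t,f(t))$ for a rational map $\Phi$ which is independent of $j$. As in Step 4 above, $\Phi$ defines a saturated subsheaf $\cG$ on $C\times\PP^N$ with $\det\cG=M\boxtimes\cO(k)$ and $\deg M\le0$. The semistability of $\cE$ gives $k\le s\mu$.

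For general $f\in H_x$ let $\cG_f\subset\cE_f$ be the subbundle with general fibers $\Phi(t,f(t))$. It contains the sections which correspond to $W$ under \eqref{residue}. So its fiber at $o$ is $W$, and $h^0(\cG_f\otimes B_j(o))\ge s$ for all $j$. Refine the HN filtration of $\cG_f$ to one with stable factors $\cQ$. Each $\cQ\otimes B_j(o)$ has slope at most $1$. It therefore has at most $\rk\cQ$ independent sections, with equality only if it has slope $1$ or is trivial. Since $s<r$, there is a $j$ for which none of these bundles is trivial. Hence all of them have slope $1$, that is, $\deg\cG_f=es\mu$.

Let $p$ be the Pl\"ucker vector of $\cG$. Its zero set has codimension at least $2$, so the graph of a general $f\in H_x$ meets it at most in $(o,x)$. The tangent direction of the graph at this point is general. Thus $p$ vanishes there along the graph to order $\nu$, the least multiplicity of a coordinate of $p$ at $(o,x)$. Each coordinate is a section of $M^{-1}\boxtimes\cO(k')$ with $k'\le-k$. Expanding it in monomials centered at $x$ shows that $\nu\le-\deg M-k$. Therefore
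\[
es\mu=\deg\cG_f=\deg M+ek+\nu\le(e-1)k .
\]
It follows that $0\le s\mu-k\le n\delta/(e-1)<1/r$, and so $k=s\mu$.

The restriction of $p$ to the divisor $\{o\}\times\PP^N$ is nonzero. It defines a saturated subsheaf $\cF\subset\cE$ of rank $s$ and degree at least $k$. By semistability $\cF$ is tight and the restriction equals $p_\cF$. Tight subsheaves are subbundles at $x$, so $p(o,x)\ne0$. Hence $\cF_x$ is the fiber of $\cG_f$ at $o$, which is $W$. The last assertion follows from Burnside's theorem.
\end{proof}

\section{The stability algorithm in arbitrary dimension}\label{secvariable}

Now $K$ is again $\QQ$ or a finite field. A polynomial is \emph{explicit} if it is given as the determinant of a matrix of affine linear forms. Lists of terms can be converted to this form in polynomial time. The same holds for sums, products, partial derivatives, compositions and determinants of explicit polynomials, because determinants and algebraic branching programs simulate each other \cite{MP}. We only ever nest a bounded number of these operations. We prove Theorem \ref{variable}(1) for all matrices $\varphi$ with explicit entries.

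An oracle for Edmonds' problem tests whether an explicit polynomial is zero. This also works over a finite extension of $K$: replacing scalars by their regular representation replaces a determinant by its norm. For a matrix $A$ with explicit entries, we have $\rk A\ge q$ if and only if $\det(YAZ)\ne0$, where $Y$ and $Z$ are matrices of new variables with $q$ rows and $q$ columns respectively. So we can compute generic ranks and select maximal nonsingular submatrices. Substituting for one variable after another, from a set larger than the degrees involved, we can find a point where polynomially many given matrices all attain their generic rank.

We fix $C$ once and for all, over $\QQ$ with a point of infinite order. Then we can list polynomially many points of $C$, over a finite field after an extension. A nonzero function on $C$ of degree $q$ in $\xi,\eta$ has at most $3q$ zeros. Hence the procedures above also work if one of the variables ranges over $C$.

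For $z\ne o$ put $B_{\ell,z}=\cO_C((\ell-1)o+z)$. The space $H^0(\cE_f\otimes B_{\ell,z})$ is the kernel of a matrix whose entries are explicit polynomials in $f$. To write it down, take the usual bases of the spaces $H^0(L^{a_i}\otimes B_{\ell,z})$ and impose the equation $\varphi(f)v=0$ at $\ell+1$ points different from $o$ and $z$.

\begin{algorithm}[Stability of kernel sheaves]\label{alg2}
\mbox{}

\noindent\underline{Input:} The twists and the matrix $\varphi$ of a kernel sheaf $\cE$, normalized as in Section \ref{secelliptic}.

\noindent\underline{Output:} The ranks, degrees and fibers at one point of the members $\cE_i$ of its HN filtration, and the decision whether $\cE$ is stable.
\begin{enumerate}
\item Compute $r$. Let $e$ be the least multiple of $r$ with $e\ge2n^6\delta^2$. Choose $2r$ points $z\ne o$ on $C$.
\item Find $f_0\in H$ at which all numbers $h^0(\cE_f\otimes B_{\ell,z})$, $0\le\ell\le en\delta+2$, take their generic values, and such that $x=f_0(o)\ne0$ and $\rk\varphi(x)=n-r$.
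\item Read off the ranks $r_i$ and slopes $\mu_i$ of the HN factors from
\begin{equation}\label{profile}
\min_zh^0(\cE_{f_0}\otimes B_{\ell,z})=\sum_ir_i\max(0,\ell+e\mu_i).
\end{equation}
\item For each proper nonzero $\cE_i$ choose $\ell$ with $-e\mu_i<\ell-1<\ell<-e\mu_{i+1}$. Return, as the fiber $(\cE_i)_x$, the space of values at $o$ of the sections of $\cE_{f_0}\otimes B_{\ell,z}$.
\item If $\cE$ is semistable, choose $B_1,\dots,B_r$ among the $B_{-e\mu,z}$ so that \eqref{base} holds. Compute the linear span of the values of the $\Gamma_j$. Report that $\cE$ is stable if and only if this span generates $\End(\cE_x)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{variable}(1)]
Steps (1) and (2) use the procedures described above. In step (2) we may also require that a given nonzero explicit polynomial does not vanish at $x$.

Let $f$ be general and $B$ a line bundle of degree $\ell$. By Proposition \ref{elliptic}, $h^0(\cE_f\otimes B)$ is at least the right side of \eqref{profile}. Equality holds unless $B^{-1}$ is one of the at most $r$ stable factors of $\cE_f$. This proves \eqref{profile} and the existence of the $B_j$ in step (5). The right side of \eqref{profile} is a convex piecewise linear function of $\ell$. Its corners lie in $[0,en\delta]$ at mutual distance at least $4e/n^2>4$. So it is determined by the computed values.

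In step (4) we have $h^0(\cE_{f_0}\otimes B_{\ell,z})=e\deg\cE_i+\ell\rk\cE_i$. By Lemma \ref{plucker}, $\cE_i$ is a subbundle at $x$, and $p_{\cE_i}(f_0)$ defines a subbundle of $\cE_{f_0}$ of degree $e\deg\cE_i$. By Riemann--Roch this subbundle contains all the sections. Replacing $\ell$ by $\ell-1$ lowers $h^0$ by $\rk\cE_i$, so the values at $o$ fill out $(\cE_i)_x$.

Step (5) is correct by Proposition \ref{loops}; we explain how to compute the span. The vector $\Gamma_j(f,g,t)v$ is obtained from a linear system with a generically unique solution. The unknowns are a section of $\cE_f\otimes B_1(o)$ with value $v$ at $o$, and a section of $\cE_{f+g-g(t)}\otimes B_j(o)$ with the same value at $t$ as the first. By Cramer's rule, $\Gamma_j$ is a matrix of explicit polynomials divided by an explicit polynomial. Given some values of the $\Gamma_j$, compute a basis of the linear forms which vanish on them. Test whether these forms vanish on all $\Gamma_j$ identically. If not, find a point which yields a new independent value. This ends after at most $r^2$ rounds.

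Finally, the oracle can be replaced by repeated evaluation at random points.
\end{proof}

For the converse, let $A$ be a $q\times q$ matrix of linear forms. After renaming variables and adding unused ones, its variables are $X_3,\dots,X_k$ with $k\ge q$. Put $d=k+1$, and consider the projective space with coordinates $X_1,\dots,X_k,Y,Z$. Let $T_1$ be the unipotent Jordan block of size $q$ and $T_2$ its transpose, and let $T_3=\dots=T_k=I$. The matrices $T_1$ and $T_2$ have no common invariant subspace besides $0$ and $\overline K^q$. Define
\begin{gather*}
\varphi_A\colon\cO(d-1)^q\oplus\cO^{q(d+1)}\lto\cO(d)^q,\\
\varphi_A=\bigl(\,A\ \big|\ Y^dI\ \big|\ Z^dI\ \big|\ X_i^dT_i+Y^iZ^{d-i}I\ \ (1\le i\le k)\,\bigr).
\end{gather*}
At every point one of the blocks after $A$ is invertible. So $\cE_A=\ker\varphi_A$ is a kernel bundle, of rank $q(d+1)$ and degree $-q$. The next proposition proves Theorem \ref{variable}(2).

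\begin{proposition}
If $\det A=0$, then $\cE_A$ is not semistable. If $\det A\ne0$, then $\cE_A$ is stable.
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. If $\det A=0$, Cramer's rule gives a nonzero vector of forms of degree $<q$ in the kernel of $A$. So $\cE_A$ contains a line bundle of degree at least $d-q>0$.

Let $\det A\ne0$. Then $\cE_A$ is the kernel of a surjection $\cO^{d+1}\otimes K^q\to\cQ$, where $\cQ=\coker(A\colon\cO(d-1)^q\to\cO(d)^q)$. Let $\Lambda$ be the line $X_1=\dots=X_k=0$, and let $\Pi$ be a general plane containing it. On $\Pi$ the matrix $A$ is an invertible constant matrix times an equation of $\Lambda$. Therefore
\[
\cE_A|_\Pi=\cS\otimes K^q,\qquad\cS=\ker\bigl(H^0(\cO_\Lambda(d))\otimes\cO_\Pi\to\cO_\Lambda(d)\bigr).
\]
The bundle $\cS$ has degree $-1$ and no sections. A reflexive subsheaf of degree $0$ of a trivial bundle is trivial. So all nonzero subsheaves of $\cS$ have negative degree, and $\cS$ is stable.

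Suppose that $\cF\subset\cE_A$ is a proper nonzero saturated subsheaf with $\mu(\cF)\ge\mu(\cE_A)$. The restriction of $p_\cF$ to $\Pi$ is nonzero and defines a saturated subsheaf of $\cS\otimes K^q$ of degree at least $\deg\cF$. This subsheaf must be $\cS\otimes W$ for a proper nonzero subspace $W\subset K^q$. Moreover $\deg\cF=-\dim W$, and $p_\cF$ does not vanish identically on $\Lambda$. At a general point of $\Lambda$, the image of the fiber of $\cF$ in $K^{d+1}\otimes K^q$ is the tensor product of a hyperplane with $W$. So $W$ does not depend on $\Pi$. The planes $\Pi$ sweep out a dense set, and hence $\cF=\cE_A\cap(\cO^{d+1}\otimes W)$. The image $\cQ'\subset\cQ$ of $\cO^{d+1}\otimes W$ thus has degree $\dim W$.

Restrict to a general line $\Lambda'$. Since $\det A$ does not involve $Y$, $X_1$ or $X_2$, these coordinates are nonzero on the finite support of $\cQ|_{\Lambda'}$. The linear presentation of $\cQ|_{\Lambda'}$ shows that $w\mapsto Y^dw$ is an isomorphism $K^q\to H^0(\cQ|_{\Lambda'})$. By the form of $\varphi_A$, the image of $\cQ'|_{\Lambda'}$ contains $W$, and hence also $T_1W$ and $T_2W$. So
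\[
\dim W=\deg\cQ'\ge\dim(W+T_1W+T_2W)>\dim W,
\]
a contradiction.
\end{proof}

\section{Computing Tannaka dual groups}\label{sectannaka}

We work over an algebraically closed field of characteristic $0$, in the setting of \cite[Section 5]{KK}. A polystable bundle $\cE$ of degree $0$ on $\PP^N$ generates a Tannaka category of polystable bundles of degree $0$. Let $G=G_\cE\subset\mathbf{GL}(\cE_x)$ be its dual group and $\mathfrak g$ the Lie algebra of $G$. There is a principal $G$-bundle $\cP$ such that the formation of associated bundles is an equivalence from the representations of $G$ to this category \cite[\S2]{No}. The reductive group $G$ is connected, because $\PP^N$ is simply connected. It is semisimple, because line bundles of degree $0$ are trivial; compare \cite[Lemma 5.2]{KK}.

Let $\cD(\cE)$ be the sheaf of pairs $(v,\nabla)$, where $v=\sum_lv_l\,\partial/\partial X_l$ with $v_l\in\cO(1)$, and $\nabla\colon\cE\to\cE$ is an additive map with $\nabla(gs)=v(g)s+g\nabla s$. This is the pull-back of the Atiyah bundle \cite{At2} along the Euler map $\cO(1)^{N+1}\to\mathcal T_{\PP^N}$. In the same way the Atiyah bundle of $\cP$ gives a subbundle $\cD(\cP)\subset\cD(\cE)$, which sits in an exact sequence
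\[
0\lto\ad\cP\lto\cD(\cP)\lto\cO(1)^{N+1}\lto0 .
\]
The following is an algebraic analogue of the Ambrose--Singer theorem. It is close in spirit to the use of positive subsheaves of tangent bundles by F.~Bogomolov and M.~McQuillan \cite{BM}.

\begin{proposition}\label{atiyah}
Let $\cD^+$ be the member of the HN filtration of $\cD(\cE)$ which comprises the factors of positive slope. Then $\cD^+=\cD(\cP)$. In particular $\mathfrak g=\cD^+_x\cap\End(\cE_x)$.
\end{proposition}

\begin{proof}
The quotient $\cD(\cE)/\cD(\cP)=\mathcal{E}nd(\cE)/\ad\cP$ is polystable of degree $0$. So we have to show that $\cD(\cP)$ has no stable torsion-free quotient $\cQ$ of slope $\le0$.

Suppose that there is one. Since $\Hom(\cO(1),\cQ)=0$, the map $\ad\cP\to\cQ$ is nonzero. Hence $\cV=\cQ^{**}$ is isomorphic to a stable summand of $\ad\cP$, and the map $\ad\cP\to\cV$ comes from a projection of $\mathfrak g$ onto a simple factor. Thus $\cV=\ad(\cP/G')$ for a normal subgroup $G'\subset G$, and $H^0(\cV)=0$.

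The kernel of the map from $\cD(\cP)$ to the Atiyah bundle of $\cP$ is $\cO$, so it maps to zero in $\cV$. It follows that $\cD(\cP)\to\cV$ induces a splitting of the Atiyah sequence of $\cP/G'$. Therefore $\cV$ has an algebraic connection. This makes $\cV$ trivial on every line, and hence trivial \cite[Theorem I.3.2.1]{OSS}. That contradicts $H^0(\cV)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tannaka}]
We present $\cD(\cE)$ as a kernel sheaf of polynomial size. For each maximal minor of $\varphi$, Cramer's rule gives $r$ sections of twists of $\cE$, which form a basis wherever the minor is nonzero. Fix a line, and a minor $\Delta$ which is nonzero at some rational point of the line. Factor $\Delta$ on the line, and choose a nonvanishing minor at each of its zeros by Gaussian elimination. Let $\sigma$ be the matrix whose columns are all the resulting sections. They generate $\cE$ along the line, and hence outside a subset of codimension $2$.

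Multiplied by $\Delta$, each column of $\sigma$ is a combination of the $r$ columns belonging to $\Delta$, and the coefficients are entries of that column. Let $\kappa$ be the matrix of these relations. Then $\sigma\kappa=0$, and the columns of $\kappa$ generate $\ker\sigma$ generically.

To a pair $(v,\nabla)$ attach the pair $(v,\theta)$ with $\theta=\nabla\sigma$, where $\nabla$ is extended to the twists of $\cE$ by the Leibniz rule. Then
\begin{equation}\label{equations}
\varphi\,\theta=0,\qquad\theta\kappa+\sigma\,v(\kappa)=0 .
\end{equation}
Conversely, let $(v,\theta)$ satisfy \eqref{equations}. The map $g\mapsto\theta g+\sigma v(g)$ takes values in $\cE$. On $\ker\sigma$ it is $\cO$-linear and generically zero, hence zero. So it defines an operator $\nabla$ wherever $\sigma$ generates $\cE$.

The equations \eqref{equations} are $\cO$-linear in $(v,\theta)$ and have explicit coefficients. They define a kernel sheaf which agrees with $\cD(\cE)$ outside codimension $2$. Both sheaves are reflexive, so they agree everywhere. Now apply Theorem \ref{fixed} or Algorithm \ref{alg2} to compute $\cD^+_x$ at a rational point with $\Delta(x)\ne0$. By Proposition \ref{atiyah}, its elements with $v=0$ are the pairs $(0,\alpha\circ\sigma(x))$ with $\alpha\in\mathfrak g$. This determines $\mathfrak g$.
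\end{proof}

For stable bundles of rank $N$ no computation is needed. R.~Kasprowitz \cite{Ka} showed that the simple factors of $G_\cE$ are then of type $A$, and conjectured the following.

\begin{theorem}
A stable kernel bundle $\cE$ of rank $N$ and degree $0$ on $\PP^N$, $N\ge2$, has $G_\cE=\mathbf{SL}(\cE_x)$.
\end{theorem}

\begin{proof}
The bundle $\cE^*$ has a resolution of length $1$ by split bundles. We take it minimal, and then stability gives $a_i>0$ for all $i$. For $0<q<N$, the $q$th tensor power of this resolution shows that $(\cE^*)^{\otimes q}$ has no sections (this is \cite[Lemma 4.4]{Ka}). So the faithful irreducible $\mathfrak g$-module $V=\cE_x^*$ has no invariants in $V^{\otimes q}$ for $0<q<\dim V$. By \cite[Proposition 5.3]{Ka}, this property implies that all simple factors of $\mathfrak g$ are of type $A$.

Suppose first that $\mathfrak g=\mathfrak{sl}_q$. The $q$th tensor power of every irreducible $\mathfrak{sl}_q$-module has a nonzero invariant. For the fundamental modules this follows from Pieri's rule. The general case follows by Borel--Weil, on multiplying invariant sections over the product of $q$ flag varieties. Hence $q\ge N$, and $G=\mathbf{SL}(\cE_x)$.

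Suppose now that $\mathfrak g$ is not simple. Then $N\ge4$, and $V$ is a tensor product of two modules of dimension at least $2$. The Brauer group of $\PP^N$ is trivial, so $\cE^*\cong\cF^*\otimes\cG$ for bundles $\cF$ and $\cG$ of rank at least $2$. We exclude this by a standard rigidity argument; compare \cite{HW}. Put $M=H^0_*(\cF)$ and $M'=H^0_*(\cG)$. The module $\Ext^1_R(M,M')$ embeds into $H^1_*(\cE^*)$, which is zero.

Let $F_\bullet$ be a graded free resolution of $M$, and put $T=\coker(F_1^*\to F_2^*)$. The module $\Tor_1(T,M')$ is a quotient of $\Ext^1(M,M')$, so it vanishes. By the rigidity of $\Tor$ over $R$ \cite{Au}, we get $\Tor_i(T,M')=0$ for all $i\ge1$. It follows that $\Ext^1(M,R)\otimes M'=\Ext^1(M,M')=0$, and so $\Ext^1(M,R)=0$. Thus the sequence
\[
0\lto M^*\lto F_0^*\lto F_1^*\lto F_2^*\lto T\lto0
\]
is exact and remains exact after tensoring with $M'$, and $\Tor_i(M^*,M')=0$ for $i\ge1$. Hence $M^*\otimes M'=\Hom(M,M')=H^0_*(\cE^*)$, and the projective dimensions of $M^*$ and $M'$ add up to at most $1$. So $\cF$ or $\cG$ is a sum of line bundles. Then $\cE$ is decomposable, which contradicts its stability.
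\end{proof}

\end{document}
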